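\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\hnv}{h^{\rm nv}}
\newcommand{\pot}{{\rm pot}}
\newcommand{\act}{\curvearrowright}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Naive Entropy and Invariant Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the variational principle for naive entropy holds for a countably infinite group exactly when the group is amenable. Every free Cantor action of a nonamenable group is isomorphic, for all invariant measures at once, to a minimal action with uniformly positive naive entropy of all orders. In particular, nonabelian free groups have strictly ergodic actions with discrete spectrum and infinite naive entropy.
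\end{abstract}

\maketitle

\section{Introduction} \label{S-introduction}

Consider a continuous action of a countably infinite group $\Gamma$ on a compact metrizable space $X$, and write $M_\Gamma(X)$ for its set of invariant Borel probability measures. The {\it naive entropies} of $\nu\in M_\Gamma(X)$ and of the action, due to Bowen \cite{Bowen} and Burton \cite{Burton} respectively, are
\begin{align*}
\hnv_\nu(\Gamma\act X)&=\sup_\alpha\inf_F\frac{1}{|F|}H_\nu\Big(\bigvee_{s\in F}s^{-1}\alpha\Big),\\
\hnv(\Gamma\act X)&=\sup_\cU\inf_F\frac{1}{|F|}\log N\Big(\bigvee_{s\in F}s^{-1}\cU\Big).
\end{align*}
Here $\alpha$ runs over finite Borel partitions, $\cU$ over finite open covers, and $F$ over nonempty finite subsets of $\Gamma$, while $H_\nu$ is Shannon entropy and $N$ is the least size of a subcover.

For amenable $\Gamma$ these are the classical entropies \cite{DFR}, so they satisfy the variational principle \cite[Chapter 9]{KL16}:
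\begin{equation} \label{E-VP}
\hnv(\Gamma\act X)=\sup_{\nu\in M_\Gamma(X)}\hnv_\nu(\Gamma\act X).
\end{equation}
Sofic entropy satisfies the corresponding principle for all sofic groups \cite[Theorem 6.1]{KL11}. For nonamenable $\Gamma$ both naive entropies take only the values $0$ and $\infty$. Burton asked how they are related, and proved the inequality $\ge$ in \eqref{E-VP} for every group \cite[Theorem 1.3]{Burton}. Since $M_\Gamma(X)$ may be empty, the question of equality concerns actions which have an invariant measure.

Li and Rong \cite{LR} described positive naive entropy by combinatorial independence, and deduced that it implies Li-Yorke chaos and untameness. We recall the notions involved \cite{KL13}. A finite set $J\subseteq\Gamma$ is an {\it independence set} for a tuple $(A_1,\dots,A_k)$ of subsets of $X$ if $\bigcap_{j\in J}j^{-1}A_{f(j)}\ne\emptyset$ for all $f:J\to\{1,\dots,k\}$. The {\it independence density} of the tuple is the largest $q$ such that each finite $F\subseteq\Gamma$ contains an independence set with at least $q|F|$ elements. A point of $X^k$ is an {\it orbit IE-tuple} if each of its product neighborhoods has positive independence density. When all points of $X^k$ are orbit IE-tuples for all $k$, the action has {\it naive uniformly positive entropy (UPE) of all orders} \cite{GL}. By \cite[Theorem 2.5]{LR}, every nontrivial factor of such an action has positive naive entropy.

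For amenable groups, and in the sofic setting, independence of positive density is always witnessed by an invariant measure of positive entropy. We show that for naive entropy this is special to amenable groups.

\begin{theorem} \label{T-VP}
A countably infinite group $\Gamma$ is amenable if and only if \eqref{E-VP} holds for all actions of $\Gamma$ admitting an invariant measure. Every nonamenable $\Gamma$ has a nontrivial action with naive UPE of all orders whose only invariant measure is a point mass.
\end{theorem}

Two earlier results point in this direction. For groups containing a nonabelian free subgroup, Solecki \cite{Solecki} found sets which nearly fill some translate of every finite set, yet have density zero with respect to weighted averages. Recently Liu \cite[Section 6]{Liu} constructed a hereditary subshift of positive naive entropy in which all pairs are asymptotic along one injective sequence. The only invariant measure of such a subshift is a point mass. Thus particular counterexamples to \eqref{E-VP} can be extracted from these works. They have a fixed point, so they leave open whether \eqref{E-VP} holds for minimal actions.

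Our main result says that, for a nonamenable group, minimality and the strongest form of positive naive entropy are compatible with the invariant measures of any free zero-dimensional action.

\begin{theorem} \label{T-model}
Let $\Gamma$ be a countable nonamenable group acting freely on a zero-dimensional compact metrizable space $Y$, and let $0<\eps<1$. Then there is a minimal action of $\Gamma$ on a Cantor set $X$ with the following properties.
\begin{enumerate}
\item There are invariant Borel sets $Y'\subseteq Y$ and $X'\subseteq X$, of full measure for all invariant measures, and an equivariant Borel isomorphism $\Phi:Y'\to X'$. It induces an affine homeomorphism $M_\Gamma(Y)\to M_\Gamma(X)$.
\item The action $\Gamma\act X$ has naive UPE of all orders.
\item For each $k\in\Nb$, some partition of $X$ into $k$ clopen sets has independence density at least $1-\eps$.
\end{enumerate}
Given a symmetric probability measure $\mu$ on $\Gamma$ with full support, one can arrange that {\rm (1)} also holds with $\mu$-stationary measures in place of invariant ones.
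\end{theorem}

Minimal models as in (1) were obtained by Downarowicz for $\Zb$ \cite{Downarowicz} and by Frej and Huczek for amenable groups \cite{FH}. Glasner and Weiss built strictly ergodic UPE models for ergodic transformations of positive entropy \cite{GW}, and there the entropy hypothesis is necessary. Theorem~\ref{T-model} has no such hypothesis, so it applies to compact actions.

\begin{corollary} \label{C-discrete}
Every countable residually finite nonamenable group has a minimal, uniquely ergodic Cantor action with naive UPE of all orders whose invariant measure has discrete spectrum. This action has infinite naive topological entropy and zero naive measure entropy.
\end{corollary}

When $\Gamma$ has a sofic approximation sequence $\Sigma$, there is also a notion of $\Sigma$-IE-tuple, and every such tuple is an orbit IE-tuple \cite[Proposition 4.6]{KL13}. The converse is raised as an open problem in \cite[Section 3]{GL}. We determine the groups for which it holds, leaving aside the degenerate actions with sofic entropy $h_\Sigma=-\infty$.

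\begin{corollary} \label{C-sofic}
Let $\Sigma$ be a sofic approximation sequence for $\Gamma$. Orbit IE-pairs and $\Sigma$-IE-pairs coincide for all actions with $h_\Sigma\ge0$ if and only if $\Gamma$ is amenable.
\end{corollary}

As in the constructions of minimal models cited above, we insert blocks at marker positions. For amenable groups the blocks have F{\o}lner shapes, so their boundaries are negligible. We use level sets of a Green function instead. Their boundaries are large in cardinality, but a random walk spends a bounded expected time in them, so they are invisible to stationary measures. The same is true of a large part of every finite set, and this leaves room for independence.

Section~\ref{S-potential} contains these two estimates. In Section~\ref{S-independence} we use them to prove Theorem~\ref{T-VP} and Corollary~\ref{C-sofic}. Theorem~\ref{T-model} is proved in Section~\ref{S-model}, and Corollary~\ref{C-discrete} in Section~\ref{S-example}.

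All actions on topological spaces below are continuous actions on nonempty compact metrizable spaces. We write $e$ for the identity of $\Gamma$, $\cF(\Gamma)$ for the family of its nonempty finite subsets, and $[k]$ for $\{1,\dots,k\}$. A set $J\subseteq\Gamma$ is {\it $L$-separated} if the sets $Lj$, $j\in J$, are pairwise disjoint. Unless stated otherwise, $\Gamma$ is nonamenable.

\section{Sets of Bounded Potential} \label{S-potential}

In this section we prove Lemmas~\ref{L-selection} and \ref{L-boundary}. The tools are classical potential theory for random walks; see \cite{Woess}.

Fix a symmetric probability measure $\mu$ on $\Gamma$ with $\mu(s)>0$ for all $s$, and denote its convolution powers by $\mu^n$. For a bounded function $f$ on a $\Gamma$-set $Z$, put
$$(Pf)(z)=\sum_{s\in\Gamma}\mu(s)f(sz).$$
Stopping the random walk when it first enters a nonempty set $E\subseteq Z$ gives
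\begin{equation} \label{E-entry}
\sup_{z\in Z}\sum_{0\le i<n}P^i1_E(z)=\sup_{z\in E}\sum_{0\le i<n}P^i1_E(z)\qquad(n\in\Nb\cup\{\infty\}).
\end{equation}
We let $\Gamma$ act on itself by left multiplication. By Kesten's theorem \cite{Kesten}, the norm $r$ of $P$ on $\ell^2(\Gamma)$ is less than $1$.

For an action $\Gamma\act Z$, let $M_\mu(Z)$ be the set of {\it stationary} measures, that is, Borel probability measures $\nu$ with $\int Pf\,d\nu=\int f\,d\nu$ for all continuous $f$. It contains $M_\Gamma(Z)$. We use three standard facts.
\begin{enumerate}
\item[(S1)] The set $M_\mu(Z)$ is nonempty, compact and convex. A factor map $Z\to Z'$ maps it onto $M_\mu(Z')$.
\item[(S2)] One has $\nu(sE)\le\nu(E)/\mu(s)$ for $\nu\in M_\mu(Z)$, $s\in\Gamma$ and Borel $E\subseteq Z$.
\item[(S3)] Let $Z'\subseteq Z$ be closed and invariant. Every weak$^*$ neighborhood of $M_\mu(Z')$ in $M_\mu(Z)$ contains all stationary measures supported in a sufficiently small neighborhood of $Z'$.
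\end{enumerate}
The first follows from the Markov-Kakutani theorem, the second from the definition, and the third from compactness of $M_\mu(Z)$.

\begin{definition}
For $T\subseteq\Gamma$, set $U_T=\sum_{n\ge0}P^n1_T$ and $\pot(T)=\sup_{g\in\Gamma}U_T(g)$.
\end{definition}

The function $\pot$ is monotone and subadditive. Since $P$ commutes with right translations and $P1_T\ge\mu(s)1_{sT}$, we have
\begin{equation} \label{E-pot}
\pot(Ts)=\pot(T),\qquad \pot(sT)\le\pot(T)/\mu(s).
\end{equation}

\begin{lemma} \label{L-selection}
Let $0<\eps<1$ and $C=\eps^{-1}(1-r)^{-1}$. Every $F\in\cF(\Gamma)$ has a subset $J$ with $|J|\ge(1-\eps)|F|$ and $\pot(J)\le C$.
\end{lemma}
\begin{proof}
We have
$$\sum_{s\in F}U_F(s)=\sum_{n\ge0}\langle P^n1_F,1_F\rangle\le\frac{|F|}{1-r}.$$
Hence $J=\{s\in F:U_F(s)\le C\}$ omits at most $\eps|F|$ points of $F$. On $J$ we have $U_J\le U_F\le C$, and \eqref{E-entry} extends the bound $U_J\le C$ to all of $\Gamma$.
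\end{proof}

For $L\subseteq\Gamma$ and $s\in\Gamma$, let $\partial_sL$ be the set of $g$ such that exactly one of $g$ and $sg$ lies in $L$.

\begin{lemma} \label{L-boundary}
There are finite sets $B_1\subseteq B_2\subseteq\cdots$ with union $\Gamma$ such that $\sup_m\pot(\partial_sB_m)<\infty$ for every $s\in\Gamma$.
\end{lemma}
\begin{proof}
Choose $1<\theta<1/r$ and set $G=\sum_{n\ge0}\theta^nP^n1_{\{e\}}$. This is a strictly positive function in $\ell^2(\Gamma)$, and $\theta PG\le G$. In particular $\mu(s)G(sg)\le G(g)$ for all $s,g$. The sets $B_m=\{G\ge1/m\}$ are finite and increase to $\Gamma$.

Put $T=\partial_sB_m$. Since $\mu$ is symmetric, the ratio $G(sg)/G(g)$ lies between $\mu(s)$ and $1/\mu(s)$. Therefore
$$\frac{\mu(s)}{m}\le G(g)\le\frac{1}{m\mu(s)}\qquad(g\in T).$$
For $g\in T$ it follows that
$$P^n1_T(g)\le\frac{m}{\mu(s)}P^nG(g)\le\frac{\theta^{-n}}{\mu(s)^2}.$$
Summing over $n$ and using \eqref{E-entry}, we get $\pot(T)\le\mu(s)^{-2}\theta/(\theta-1)$.
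\end{proof}

\section{Independence Density and Invariant Measures} \label{S-independence}

In this section we construct the action of Theorem~\ref{T-VP}. Its points are partitions of $\Gamma$, which will also serve as frames for the blocks in Section~\ref{S-model}.

Let $\cR\subseteq\{0,1\}^{\Gamma\times\Gamma}$ be the compact space of equivalence relations on $\Gamma$, with the action
$$(s,t)\in gR\iff(sg,tg)\in R.$$
The {\it $K$-pattern} of $R$ is $R\cap(K\times K)$. We call $R$ {\it finitary} if one of its classes is cofinite. The complement of that class is the {\it support} of $R$.

For finite $J\subseteq\Gamma$, let $\Delta_J$ be the relation whose classes are $\Gamma\setminus J$ and the singletons in $J$. The one-class relation $\Delta_\emptyset$ is a fixed point. For $s\in\Gamma$ define
$$D_s=\{R\in\cR:(e,s)\notin R\},\qquad \partial_sR=\{g\in\Gamma:gR\in D_s\}.$$
The sets $D_s$ are clopen, with union $\cR\setminus\{\Delta_\emptyset\}$. Call $\cQ\subseteq\cR$ {\it bounded} if $\sup_{R\in\cQ}\pot(\partial_sR)<\infty$ for every $s\in\Gamma$.

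\begin{lemma} \label{L-bounded}
If $\cQ\subseteq\cR$ is nonempty, invariant and bounded, then the only stationary measure on $\overline{\cQ}$ is the point mass at $\Delta_\emptyset$.
\end{lemma}
\begin{proof}
Fix $s$, and let $c$ bound $\pot(\partial_sR)$ on $\cQ$. For $R\in\cQ$ we have
$$\sum_{0\le i<n}P^i1_{D_s}(R)=\sum_{0\le i<n}P^i1_{\partial_sR}(e)\le c.$$
The left side is continuous in $R$, so the bound holds on $\overline{\cQ}$. Integration gives $n\nu(D_s)\le c$ for all $n$ and all $\nu\in M_\mu(\overline{\cQ})$. Thus $\nu(D_s)=0$.
\end{proof}

\begin{proposition} \label{P-frames}
For every $0<\eps<1$ there is a closed invariant set $\cP\subseteq\cR$ with the following properties.
\begin{enumerate}
\item The only stationary measure on $\cP$ is the point mass at $\Delta_\emptyset$.
\item Every $F\in\cF(\Gamma)$ has a subset $J$ with $|J|\ge(1-\eps)|F|$ and $\Delta_J\in\cP$.
\item For every $K\in\cF(\Gamma)$ there are a finite $L\supseteq K$ and $q>0$ such that each $F\in\cF(\Gamma)$ has an $L$-separated subset $J$, with $|J|\ge q|F|$, for which the following holds. Given $R_j\in\cP$ for $j\in J$, there is a finitary $R\in\cP$ such that, for all $j\in J$, the relations $jR$ and $R_j$ have the same $K$-pattern and $L$ is a union of classes of $jR$.
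\end{enumerate}
\end{proposition}
\begin{proof}
Take $C$ and $B_m$ from Lemmas~\ref{L-selection} and \ref{L-boundary}, and enumerate $\Gamma$ as $s_1,s_2,\dots$. We define bounded invariant sets $\cQ_0\subseteq\cQ_1\subseteq\cdots$ of finitary relations, and finite sets $\{e\}=K_0\subseteq K_1\subseteq\cdots$.

Let $\cQ_0$ consist of the relations $\Delta_J$ with $J$ finite and $\pot(J)\le C$, together with the relations given by the partitions $\{B_mg,\Gamma\setminus B_mg\}$ for $m\in\Nb$ and $g\in\Gamma$. Since $\partial_s\Delta_J\subseteq J\cup s^{-1}J$, this invariant set is bounded by \eqref{E-pot} and Lemma~\ref{L-boundary}.

Suppose that $\cQ_{n-1}$ and $K_{n-1}$ are defined. By Lemma~\ref{L-bounded} and (S3), there is a finite $K_n\supseteq K_{n-1}\cup\{s_n\}$ such that
\begin{equation} \label{E-small}
\nu(D_{s_i})<1/n\qquad(1\le i\le n)
\end{equation}
for every stationary $\nu$ supported on relations whose $K_n$-pattern occurs in $\cQ_{n-1}$. For each of the finitely many $K_n$-patterns $p$ occurring in $\cQ_{n-1}$, fix $R^p\in\cQ_{n-1}$ with that pattern. Let $S$ be the union of the supports of the $R^p$. Choose $m$ so that $L:=B_m$ contains $K_n\cup K_nK_n^{-1}S$.

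Let $J$ be a finite $K_n^{-1}L$-separated set with $\pot(J)\le C$, and let $p_j$, $j\in J$, be $K_n$-patterns occurring in $\cQ_{n-1}$. Define a finitary relation $R$ as follows. One class is $\Gamma\setminus LJ$. The others are the sets $Aj$, where $j\in J$ and $A$ is a class of the restriction of $R^{p_j}$ to $L$. Let $\cQ_n$ be the union of $\cQ_{n-1}$ and the orbits of all these relations. Since
$$\partial_sR\subseteq LJ\cup s^{-1}LJ,$$
the set $\cQ_n$ is bounded by \eqref{E-pot}.

We claim that $\cQ_n$ has no new $K_n$-patterns. Consider $R$ as above and a set $K_ng$. By separation, it meets $Lj$ for at most one $j\in J$. If there is no such $j$, it lies in one class of $R$. If it meets $Sj$, then $K_ng\subseteq K_nK_n^{-1}Sj\subseteq Lj$, so $R$ agrees on it with $j^{-1}R^{p_j}$. In the remaining case it meets $Lj$ but not $Sj$. As $(L\setminus S)j$ lies in one class, $R$ then agrees on $K_ng$ with the partition $\{Lj,\Gamma\setminus Lj\}$, which belongs to $\cQ_0$. This proves the claim.

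Let $\cP$ be the closure of $\bigcup_n\cQ_n$. The sets $K_n$ increase, so the claim shows that $\cP$ and $\cQ_{n-1}$ have the same $K_n$-patterns. Hence every stationary measure on $\cP$ satisfies \eqref{E-small} for all $n$, which gives (1). Lemma~\ref{L-selection} gives (2).

For (3), take $n$ with $K\subseteq K_n$, let $L$ be the set chosen at step $n$, and put $E=K_n^{-1}L$. A maximal $E$-separated subset $F'$ of $F$ satisfies $F\subseteq E^{-1}EF'$. Applying Lemma~\ref{L-selection} to $F'$, we obtain an $E$-separated $J\subseteq F$ with $\pot(J)\le C$ and $|J|\ge(1-\eps)|F|/|E|^2$. The relations added at step $n$ are then the ones required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-VP}]
For amenable groups \eqref{E-VP} was recalled in the introduction. Let $\Gamma$ be nonamenable and take $\cP$ from Proposition~\ref{P-frames}. By (1), its only invariant measure is a point mass, which has zero naive entropy. By (2), $\cP$ has more than one point.

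Let $V_1,\dots,V_k$ be nonempty open subsets of $\cP$. For large $K$, each $V_i$ contains all elements of $\cP$ having some fixed $K$-pattern occurring in $\cP$. The sets $J$ in (3) are therefore independence sets for $(V_1,\dots,V_k)$. Thus the action has naive UPE of all orders. Its naive entropy is positive by \cite[Theorem 2.5]{LR}, so \eqref{E-VP} fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C-sofic}]
For amenable $\Gamma$ the two notions agree by \cite[Theorem 4.8]{KL13}. For nonamenable $\Gamma$, the action $\Gamma\act\cP$ has $h_\Sigma=0$, because sofic topological entropy is the supremum of the sofic entropies of invariant measures \cite[Theorem 6.1]{KL11}. A non-diagonal $\Sigma$-IE-pair would force $h_\Sigma>0$ \cite[Proposition 4.16]{KL13}. So there is no such pair, whereas every pair in $\cP$ is an orbit IE-pair.
\end{proof}

\section{Minimal Models} \label{S-model}

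In this section we prove Theorem~\ref{T-model}. Fix $Y$ and $\eps$ as in that theorem, and take $\cP$ from Proposition~\ref{P-frames}.

Let $\Omega\subseteq\cR\times Y^\Gamma$ be the set of pairs $\omega=(R,\xi)$ for which $\xi$ is constant on each class of $R$. We refer to the classes of $R$ as the classes of $\omega$, and to $\xi(s)$ as the {\it label} of $\omega$ at $s$. We call $\omega$ finitary if $R$ is. The space $\Omega$ is compact, metrizable and zero-dimensional, and $\Gamma$ acts on it by
$$g(R,\xi)=(gR,g\xi),\qquad (g\xi)(s)=g\cdot\xi(sg).$$
We identify $Y$ equivariantly with the set of points of $\Omega$ having only one class.

Two points {\it agree on} $K$ if they have the same $K$-pattern and the same labels on $K$. Fix a compatible metric $\rho$ on $\Omega$. For each $\delta>0$ there is a $K\in\cF(\Gamma)$ such that points agreeing on $K$ are at distance less than $\delta$.

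Put $W=\{(R,\xi)\in\Omega:R\in\cP\}$. Proposition~\ref{P-frames}(1) gives
\begin{equation} \label{E-W}
M_\mu(W)=M_\mu(Y).
\end{equation}
Distinct classes can be labeled independently, so Proposition~\ref{P-frames}(3) gives the following.

\begin{lemma} \label{L-gluing}
For every $K\in\cF(\Gamma)$ there are a finite $L\supseteq K$ and $q>0$ such that each $F\in\cF(\Gamma)$ has a subset $J$, with $|J|\ge q|F|$, for which the following holds. Given $\omega_j\in W$ for $j\in J$, there is a finitary $\omega\in W$ such that, for all $j\in J$, the point $j\omega$ agrees with $\omega_j$ on $K$ and $L$ is a union of classes of $j\omega$.
\end{lemma}

The next lemma is one step towards minimality. Blocks are inserted only far from the boundaries between existing classes. This yields property (4), which will preserve independence.

\begin{lemma} \label{L-insert}
Let $K\in\cF(\Gamma)$ and $\delta>0$. There is a continuous equivariant map $\tau:\Omega\to\Omega$ with the following properties.
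\begin{enumerate}
\item For each $\omega\in W$, the point $\tau\omega$ agrees on $K$ with some point of $W$.
\item For each $\omega\in W$, every point of $W$ is at distance less than $\delta$ from the orbit of $\tau\omega$.
\item For each $\nu\in M_\mu(\Omega)$, the set of $\omega$ which do not agree with $\tau\omega$ on $K$ has measure less than $\delta$.
\item If $K$ is not contained in one class of $\omega\in\Omega$, then $\tau\omega$ agrees with $\omega$ on $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a finite $\delta/2$-dense subset of $W$, and a finite $K'$ such that points agreeing on $K'$ are at distance less than $\delta/2$. Apply Lemma~\ref{L-gluing} to $K'$, with $F$ so large that $J$ can index this subset. We obtain a finitary $w\in W$ whose support $S$ contains $K'J$. If a point of $\Omega$ agrees with $w$ on $S$, then every point of $W$ is at distance less than $\delta$ from its orbit.

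Let $N\supseteq\{e\}\cup KK^{-1}S$ be a finite set, to be specified below. There is a clopen $V\subseteq Y$ with $\Gamma V=Y$ such that the sets $sV$, $s\in N$, are pairwise disjoint. Indeed, by freeness $Y$ has a clopen partition $V_1,\dots,V_m$ in which each piece has pairwise disjoint $N$-translates. We can take $V=\bigcup_iV_i'$, where $V_i'=V_i\setminus N^{-1}N\bigcup_{l<i}V_l'$.

Consider the clopen set
$$M=\{(R,\xi)\in\Omega:N^{-1}N\text{ lies in one class of }R,\text{ and }\xi(e)\in V\}.$$
The sets $sM$, $s\in N$, are pairwise disjoint. For suppose that $\omega=(R,\xi)$ and $u\omega$ both lie in $M$, where $u\in N^{-1}N$. Then $V$ contains both $\xi(e)$ and $u\cdot\xi(u)=u\cdot\xi(e)$, so $u=e$.

Call $g\in\Gamma$ a {\it marker} of $\omega$ if $g\omega\in M$. As $g$ runs over the markers, the sets $Ng$ are pairwise disjoint, and each lies in one class of $\omega$. Let $T$ be the union of the sets $Sg$. We define $\tau\omega$ by listing its classes:
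\begin{itemize}
\item the nonempty sets $A\setminus T$, for classes $A$ of $\omega$, with their old labels;
\item the sets $Ag$, for finite classes $A$ of $w$ and markers $g$, labeled as in $g^{-1}w$.
\end{itemize}
The map $\tau$ is equivariant. It is continuous because $M$ is clopen and the restriction of $\tau\omega$ to a finite set $H$ is determined by the restriction of $\omega$ to $H$ and the markers in $S^{-1}H$.

If $K\cap T=\emptyset$, then $\tau\omega$ agrees with $\omega$ on $K$. Otherwise $K$ meets $Sg$ for some marker $g$, and so $K\subseteq KK^{-1}Sg\subseteq Ng$. In this case $K$ lies in one class of $\omega$, which proves (4). Moreover, $\tau\omega$ and $g^{-1}w$ then have the same $K$-pattern. Relabeling the classes of $g^{-1}w$ gives a point of $W$ agreeing with $\tau\omega$ on $K$. This proves (1).

Let $\omega\in W$. Its orbit closure carries a stationary measure, and hence contains an orbit in $Y$ by \eqref{E-W}. That orbit meets $V\subseteq M$. Since $M$ is open, $\omega$ has a marker $g$. Then $g\tau\omega$ agrees with $w$ on $S$, which proves (2).

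It remains to choose $N$ so that (3) holds. If $\omega\in M$, then $s\omega\notin M$ for $s\in N\setminus\{e\}$. Hence
$$P^i1_M(\omega)\le\mu^i(e)+\mu^i(\Gamma\setminus N)\le r^i+\mu^i(\Gamma\setminus N).$$
Using \eqref{E-entry} and integrating, we obtain for all $\nu\in M_\mu(\Omega)$ and $n\in\Nb$ that
$$n\nu(M)\le\frac{1}{1-r}+\sum_{0\le i<n}\mu^i(\Gamma\setminus N).$$
Taking first $n$ and then $N$ large makes $\nu(M)$ as small as we wish, uniformly in $\nu$. The set in (3) is contained in $K^{-1}SM$, and $K^{-1}S$ does not depend on $N$. Thus (3) follows from (S2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-model}]
Write $d_H$ for the Hausdorff metric and $d_P$ for the Prokhorov metric induced by $\rho$. We construct maps $\Theta_n=\tau_1\circ\cdots\circ\tau_n$ and closed invariant sets $Z_n=\Theta_n(W)$. We start with $\Theta_0={\rm id}$, $K_0=\{e\}$ and $\eta_1=1/8$.

Given $\Theta_{n-1}$, $K_{n-1}$ and $\eta_n$, make the following choices in order.
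\begin{enumerate}
\item[(a)] Choose $0<\delta_n\le\eta_n$ such that $\Theta_{n-1}$ maps points at distance less than $\delta_n$ to points at distance less than $\eta_n$.
\item[(b)] Choose $K_n'\in\cF(\Gamma)$ such that points agreeing on $K_n'$ are at distance less than $\delta_n$. Let $L_n\supseteq K_n'$ and $q_n>0$ be given by Lemma~\ref{L-gluing} for $K_n'$.
\item[(c)] Choose a finite set $K_n$ properly containing $L_n\cup K_{n-1}$. Let $\tau_n$ be given by Lemma~\ref{L-insert} for $K_n$ and $\delta_n$.
\end{enumerate}
Let $O_n$ be the set of $\omega\in\Omega$ such that every point of $Z_{n-1}$ is at distance less than $\eta_n$ from the orbit of $\omega$. It is open, since $Z_{n-1}$ is compact. Parts (1)--(3) of Lemma~\ref{L-insert} give
\begin{gather}
Z_n\subseteq O_n,\qquad d_H(Z_n,Z_{n-1})\le\eta_n, \label{E-close}\\
\nu\{\omega:\rho(\Theta_n\omega,\Theta_{n-1}\omega)\ge\eta_n\}<\eta_n\qquad(\nu\in M_\mu(\Omega)). \label{E-Cauchy}
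\end{gather}
By (S3), we can complete the step as follows.
\begin{enumerate}
\item[(d)] Choose $0<\eta_{n+1}\le\eta_n/2$ so that the closed $2\eta_{n+1}$-neighborhood of $Z_n$ lies in $O_n$, and every stationary measure supported in this neighborhood is within $d_P$-distance $\eta_n$ of $M_\mu(Z_n)$.
\end{enumerate}

By \eqref{E-close}, the sets $Z_n$ converge to a nonempty closed invariant set $X$, and $d_H(X,Z_n)\le2\eta_{n+1}$ for $n\ge0$. By (d) we have $X\subseteq O_n$ for all $n\ge1$. Every orbit in $X$ is therefore $3\eta_n$-dense in $X$ for all $n$, so the action on $X$ is minimal.

\smallskip
{\it Independence.} If $K_n$ is not contained in one class of $\omega$, then repeated use of Lemma~\ref{L-insert}(4) shows that
\begin{equation} \label{E-frozen}
\tau_n\circ\cdots\circ\tau_m(\omega)\text{ agrees with }\omega\text{ on }K_n\text{ for all }m\ge n.
\end{equation}

Let $z_1,\dots,z_k\in X$ and $a>0$. Take $n$ with $3\eta_n<a$, and points $\omega_i\in W$ with $\rho(\Theta_{n-1}\omega_i,z_i)\le2\eta_n$. Given $F\in\cF(\Gamma)$, let $J\subseteq F$ be the set provided by Lemma~\ref{L-gluing} for $K_n'$, so that $|J|\ge q_n|F|$. For each $f:J\to[k]$ there is an $\omega\in W$ such that, for all $j\in J$, the point $j\omega$ agrees with $\omega_{f(j)}$ on $K_n'$ and $L_n$ is a union of its classes.

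As $K_n$ properly contains $L_n$, we may apply \eqref{E-frozen} to $j\omega$. Together with (a) and (b), this gives
$$\rho(j\Theta_m\omega,z_{f(j)})\le3\eta_n\qquad(j\in J,\ m\ge n).$$
Any limit point $x$ of $(\Theta_m\omega)_m$ lies in $X$ and satisfies $\rho(jx,z_{f(j)})<a$ for all $j\in J$. Thus the tuple of $a$-balls around the $z_i$ has independence density at least $q_n$. This proves (2).

The space $Y$ is infinite and zero-dimensional, so it has a partition into nonempty clopen sets $Y_1,\dots,Y_k$. Let $A_i$ be the set of points of $X$ whose label at $e$ lies in $Y_i$. Given $F\in\cF(\Gamma)$, take $J$ from Proposition~\ref{P-frames}(2). For $f:J\to[k]$, choose $\omega=(\Delta_J,\xi)\in W$ with $\xi(j)\in j^{-1}Y_{f(j)}$ for all $j\in J$.

The set $\{e\}$ is a class of $j\omega$, so \eqref{E-frozen} applies to $j\omega$ with $n=1$. Hence the label of $j\Theta_m\omega$ at $e$ equals $j\cdot\xi(j)\in Y_{f(j)}$ for all $m$. Every limit point of $(\Theta_m\omega)_m$ then lies in $\bigcap_{j\in J}j^{-1}A_{f(j)}$. This proves (3). In particular $X$ is infinite. Being minimal and zero-dimensional, it is a Cantor set.

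\smallskip
{\it Measures.} Call a Borel set {\it full} if it has measure one for every stationary measure on the space in question. Let $Y^{(0)}$ be the invariant Borel set of $y\in Y$ for which
$$\Phi(y)=\lim_{n\to\infty}\Theta_ny$$
exists. By \eqref{E-Cauchy} and the Borel-Cantelli lemma, $Y^{(0)}$ is full. The map $\Phi:Y^{(0)}\to X$ is Borel and equivariant. Also by \eqref{E-Cauchy},
\begin{equation} \label{E-uniform}
d_P(\Phi_*\nu,(\Theta_n)_*\nu)\le2\eta_{n+1}\qquad(\nu\in M_\mu(Y)).
\end{equation}
Hence $\Phi_*:M_\mu(Y)\to M_\mu(X)$ is a uniform limit of continuous maps, and is continuous.

Let $\lambda\in M_\mu(X)$. By (d), it is within $\eta_n$ of a stationary measure on $Z_n$. By (S1) and \eqref{E-W}, that measure equals $(\Theta_n)_*\nu_n$ for some $\nu_n\in M_\mu(Y)$. Now \eqref{E-uniform} gives $\Phi_*\nu_n\to\lambda$. Since $M_\mu(Y)$ is compact, $\Phi_*$ is onto.

We next show that $\Phi$ is injective on a full invariant set. Let $B$ be the set of $y\in Y^{(0)}$ such that the label of $\Phi(y)$ at $e$ is $y$. Fix $\nu\in M_\mu(Y)$. The label of $\Theta_ny$ at $e$ is $y$ unless, for some $i\le n$, the map $\tau_i$ changes the point $\tau_{i+1}\circ\cdots\circ\tau_n(y)$ on $K_i$. The distribution of this point is stationary. By Lemma~\ref{L-insert}(3), the exceptional set therefore has measure at most $\sum_i\delta_i\le1/4$.

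If the label of $\Theta_ny$ at $e$ is $y$ for infinitely many $n$, and $y\in Y^{(0)}$, then $y\in B$. It follows that
\begin{equation} \label{E-majority}
\nu(B)\ge3/4\qquad\text{for all }\nu\in M_\mu(Y).
\end{equation}

By the pointwise ergodic theorem for Markov operators \cite[Chapter 3]{Krengel}, the averages $\frac1n\sum_{0\le i<n}P^i1_B$ converge $\nu$-a.e.\ to the conditional expectation of $1_B$ with respect to the $P$-invariant sets. Such sets are $\Gamma$-invariant modulo null sets, and conditioning $\nu$ on one of positive measure gives another stationary measure. By \eqref{E-majority}, the limit is at least $3/4$ a.e. Thus
$$Y^{(1)}=\Big\{y\in Y^{(0)}:\liminf_{n\to\infty}\frac1n\sum_{0\le i<n}P^i1_B(y)\ge\frac34\Big\}$$
is full. By (S2), so is the invariant Borel set $Y'=\bigcap_{g\in\Gamma}gY^{(1)}$.

Suppose that $y,y'\in Y'$ and $\Phi(y)=\Phi(y')$. Since $3/4>1/2$, there is a $g\in\Gamma$ with $gy\in B$ and $gy'\in B$. Both $gy$ and $gy'$ then equal the label of $g\Phi(y)$ at $e$. Hence $y=y'$.

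By the Lusin-Souslin theorem, $X'=\Phi(Y')$ is Borel and $\Phi:Y'\to X'$ is a Borel isomorphism. The set $X'$ is full because $\Phi_*$ is onto. Consequently $\Phi_*$ is a continuous affine bijection from $M_\mu(Y)$ to $M_\mu(X)$, and so a homeomorphism. Since $\Phi$ and its inverse are equivariant, $\Phi_*$ maps $M_\Gamma(Y)$ onto $M_\Gamma(X)$. This proves (1) and the last assertion of the theorem.
\end{proof}

\section{A Strictly Ergodic Action with Discrete Spectrum and Infinite Naive Entropy} \label{S-example}

In this section we apply Theorem~\ref{T-model} to profinite actions. Let $\Gamma$ be residually finite and nonamenable. Take a decreasing sequence of finite-index normal subgroups $\Gamma_n$ with trivial intersection, and let $\Gamma$ act on $Y=\varprojlim\Gamma/\Gamma_n$ by left translation. Let $X$ be given by Theorem~\ref{T-model}.

\begin{proof}[Proof of Corollary~\ref{C-discrete}]
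The action on $Y$ is free and equicontinuous. Its only invariant measure is the Haar measure, which has discrete spectrum. This measure has zero naive entropy, since the action is distal \cite[Corollary 1.2]{LR}. By Theorem~\ref{T-model}(1), the minimal action $\Gamma\act X$ has a unique invariant measure, and the two measure-preserving actions are isomorphic.

Naive UPE of all orders is Theorem~\ref{T-model}(2). The partitions in Theorem~\ref{T-model}(3) are open covers, and they give $\hnv(\Gamma\act X)\ge(1-\eps)\log k$ for every $k$.
\end{proof}

Theorem~\ref{T-model}(3) can be compared with an observation of Burguet and Shi recorded in \cite[Section 3]{GL}. For a uniquely ergodic action of an amenable group, $k$ pairwise disjoint closed sets have independence density at most $1/k$. In $X$ the density is at least $1-\eps$ for suitable partitions of every size.

For every sofic approximation sequence $\Sigma$, the actions on $X$ and $Y$ have the same sofic entropy, by Theorem~\ref{T-model}(1) and \cite[Theorem 6.1]{KL11}. It is at most $0$ by \cite[Theorem 1.1]{Burton}, and equals $0$ for the sequence given by the quotients $\Gamma/\Gamma_n$. Thus the minimal action $\Gamma\act X$ has no non-diagonal $\Sigma$-IE-pair, although all its tuples are orbit IE-tuples.

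The theorems of Li and Rong \cite{LR} show that $\Gamma\act X$ is Li-Yorke chaotic and untame, while its only invariant measure comes from a compact group rotation. So their results cannot be proved by passing to an invariant measure of positive entropy, even for strictly ergodic actions of free groups.

Residual finiteness was used only to obtain $Y$. A minimal counterexample to \eqref{E-VP} with invariant measures exists for any nonamenable group that has a free zero-dimensional action whose invariant measures exist and all have zero naive entropy. We have not shown that every group has such an action. For general nonamenable groups, the counterexample to \eqref{E-VP} obtained here is the one in Theorem~\ref{T-VP}.

\end{document}
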